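\documentclass[a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\WSP}{\textnormal{\textsc{wsp}}}
\newcommand{\EC}{\textnormal{\textsc{exact cover}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A Short Proof of the Kernelization Dichotomy for the Workflow Satisfiability Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{workflow satisfiability problem} (\WSP) asks whether $k$ tasks can be given to authorized users so that $m$ constraints hold. Gutin, Kratsch and Wahlstr\"om classified its kernelization complexity for well-behaved sets $\Gamma$ of regular relations. If all relations in $\Gamma$ are intersection-closed, the number of users can be reduced to at most $k$, which yields a polynomial kernel. Otherwise there is no kernel of size $\poly(k+m)$ unless the polynomial hierarchy collapses.

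We give a simpler proof of this dichotomy. (1) The lower bound is a single reduction from \EC, with one constraint for each ordered pair of elements. It needs no auxiliary relations and no case analysis of the given relation, and it holds even without regularity. (2) For the upper bound, after merging tasks that must share a user, we keep the users of an arbitrary maximum matching. Correctness is a direct consequence of K\H{o}nig's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

An organization that runs a business process has to decide who carries out each of its tasks. Every task comes with a list of \emph{authorized} users, and security rules add \emph{constraints}, such as that two tasks go to different users or to the same one. The \textsc{workflow satisfiability problem} (\WSP) asks whether all these requirements can be met at once. For example, let tasks $a,b,c$ have lists $\{u_1\}$, $\{u_1,u_2,u_3\}$ and $\{u_1,u_3\}$, with constraints $a\neq b$ and $b=c$. The one solution gives $a$ to $u_1$ and the other two tasks to $u_3$.

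Workflows tend to have many users and few tasks, which led Wang and Li~\cite{WL} to take the number $k$ of tasks as a parameter. Crampton, Gutin and Yeo~\cite{CGY} introduced \emph{regular} constraints, which can be checked one user at a time: each user must receive an \emph{eligible} set of tasks. For several concrete constraint types they also reduced the number of users by means of matchings.

Gutin, Kratsch and Wahlstr\"om~\cite{GKW} then settled the kernelization question for $\WSP(\Gamma)$, the problem with constraints drawn from a well-behaved set $\Gamma$ of regular relations. If the eligible sets of each relation are closed under intersection, then every instance reduces to one with at most $k$ users. If this fails for even one relation, then a polynomial kernel would collapse the polynomial hierarchy.

Their proof is the only one we know of, and most of its difficulty lies in the negative half. It first treats a class of ternary relations, by a reduction from a colored version of \textsc{hitting set} that uses chains of constraints. It then develops a notion of implementation, and shows by a case analysis that the given relation, together with $=$, implements either such a ternary relation or $\neq$. A minimal counterexample argument handles the second outcome, and a last reduction removes $=$ \cite[Lemmas~2 and~7--9, Theorem~3]{GKW}.

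\paragraph{Our results.}
We reprove the dichotomy (Theorem~\ref{th:main}), replacing all of these steps by one reduction (Lemma~\ref{lem:reduction}). Two eligible sets with an ineligible intersection let a single constraint say that \emph{if the user of task $x$ is authorized for task $y$, then that user also performs $y$}. Imposing this on all pairs makes each user perform either all of its authorized tasks or none, which is the \EC{} problem. The reduction applies to all user-independent relations that are not intersection-closed, regular or not.

For the positive half we keep the first step of~\cite{GKW}, which merges tasks. Their iterated marking of users and their procedure for extending partial plans are replaced by one maximum matching and one explicit change to a valid plan (Lemma~\ref{lem:matching}). The idea of using matchings here is from~\cite{CGY}. Our argument is a crown reduction obtained from K\H{o}nig's theorem in the usual way~\cite[Chapter~2]{Book}; Banik et al.~\cite{BJPR} use a similar rule for list coloring.

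Apart from textbook facts on bipartite matching and $\NP$-completeness, we rely only on the theorem of Fortnow and Santhanam~\cite{FS}, which also underlies the original proof. For infinite $\Gamma$, both proofs need to compute smallest eligible supersets. We make this requirement on the encoding explicit and show that it excludes no set $\Gamma$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:dich} adds the user reduction and derives the dichotomy. Section~\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$. Let $\Gamma$ be a set of relations over $\N$. An instance $(S,U,A,C)$ of $\WSP(\Gamma)$ has a set $S$ of $k$ tasks, a set $U\subseteq\N$ of $n$ users, a list $A(s)\subseteq U$ for each task $s$, and a set $C$ of $m$ constraints. Each constraint is an \emph{application} $R(s_1,\dots,s_r)$ of some $R\in\Gamma$ to tasks that need not be distinct. A \emph{plan} $\pi\colon S\to U$ \emph{satisfies} this constraint if $(\pi(s_1),\dots,\pi(s_r))\in R$. It is \emph{authorized} if $\pi(s)\in A(s)$ for all $s$, and \emph{valid} if it also satisfies all constraints. The question is whether a valid plan exists.

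\subsection{Relations and eligible sets}\label{sec:relations}

The \emph{blocks} of a tuple $(u_1,\dots,u_r)\in\N^r$ are the nonempty sets of the form $\{i:u_i=u\}$. They partition the set $[r]$ of \emph{positions}. A subset of $[r]$ is \emph{eligible} for $R\subseteq\N^r$ if it is empty or is a block of some tuple in $R$. The relation $R$ is
\begin{itemize}
\item \emph{user-independent} if membership of a tuple in $R$ depends only on its blocks;
\item \emph{regular} if it contains every tuple whose blocks are all eligible;
\item \emph{intersection-closed} if the intersection of any two eligible sets is eligible.
\end{itemize}
Regular relations are user-independent. If $R$ is intersection-closed and $T\subseteq[r]$ has an eligible superset, then $T$ has a smallest one, its \emph{closure} $\cl(T)$.

Likewise, a set of tasks is \emph{$c$-eligible} for an application $c$ if it is the preimage of one user under some assignment of users in $\N$ to the tasks of $c$ that satisfies $c$.\footnote{In~\cite{GKW} the three properties are required of every application of $R$, whereas we require them of the application to distinct tasks. For regular $R$ the two meanings of intersection-closed agree, as noted there: if $R$ is intersection-closed in our sense and two assignments satisfy $c$, then so does an assignment inducing the common refinement of their partitions.}

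\paragraph{Well-behaved sets.}
Following~\cite{GKW}, we call $\Gamma$ \emph{well-behaved} if its relations can be encoded so that (1) a relation of arity $r$ takes $\poly(r)$ bits, and (2) for any application $c$, polynomial time suffices to test whether an assignment satisfies $c$, to test whether a set is $c$-eligible, and to find a $c$-eligible superset of a set if there is one.

We share two further conventions with~\cite{GKW}. They matter only for the positive result, and only for infinite $\Gamma$. First, relations in the input have arity at most $k$ \cite[Section~1]{GKW}; any bound $\poly(k+m)$ would do. Second, for intersection-closed relations the superset found in~(2) is taken to be the smallest one, so that closures can be computed \cite[after Lemma~3]{GKW}. Section~\ref{sec:closure} shows that an encoding which allows closures to be computed always exists.

\subsection{Kernels and compressions}

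A \emph{polynomial compression} of a parameterized problem is a polynomial-time many-one reduction to some language, with output length polynomial in the parameter. It is a \emph{polynomial kernel} if the target is the problem itself.

\begin{proposition}[Fortnow and Santhanam~\cite{FS}]\label{prop:fs}
Let $L$ be any language. Suppose that a polynomial-time algorithm maps each list of CNF formulas of maximum size $s$ to a string of length $\poly(s)$ that lies in $L$ if and only if some formula in the list is satisfiable. Then $\NP\subseteq\coNP/\mathsf{poly}$, and the polynomial hierarchy collapses.
\end{proposition}

\section{A lower bound for kernelization}\label{sec:lower}

In \EC{} we are given a family $\cF$ of subsets of a set $X$, and ask whether some subfamily partitions $X$. The following fact is known: Kratsch and Wahlstr\"om~\cite{KW} proved it in dual form and used it for a dichotomy for Min Ones problems; see also~\cite{HKSWW}. To be self-contained we include a proof, based on the identifier technique of Dom, Lokshtanov and Saurabh~\cite{DLS}.

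\begin{lemma}\label{lem:ec}
\EC{} with parameter $|X|$ has no polynomial compression unless the polynomial hierarchy collapses.
\end{lemma}

\begin{proof}
Take a list of formulas of maximum size $s$. By the $\NP$-completeness of \textsc{3-dimensional matching}~\cite{Karp}, we can turn them into sets $T_1,\dots,T_t\subseteq[\ell]^3$ such that the $i$th formula is satisfiable if and only if $T_i$ has a perfect matching, i.e., $\ell$ triples no two of which agree in any coordinate. Padding with triples $(a,a,a)$ gives a common value $\ell$ with $2\leq\ell\leq\poly(s)$.

Let $X$ consist of $[3]\times[\ell]$ and disjoint copies $Z_1,\dots,Z_\ell$ of $[\ell]^3$, indexed modulo $\ell$. For each $i$ and each $(a,b,c)\in T_i$, put into $\cF$ the set
\[
\{(1,a),(2,b),(3,c)\}\ \cup\ (\text{copy of $T_i$ in $Z_a$})\ \cup\ (\text{copy of $[\ell]^3\setminus T_i$ in $Z_{a+1}$}).
\]
A perfect matching of any $T_i$ gives an exact cover. Conversely, an exact cover consists of one set for each element $(1,a)$, coming from $T_{i(a)}$, say. Only the sets for $a-1$ and $a$ can meet $Z_a$. As they partition it, $T_{i(a-1)}=T_{i(a)}$. So the chosen triples all lie in one $T_i$, where they form a perfect matching. Since $|X|=3\ell+\ell^4$, a polynomial compression applied to $(X,\cF)$ would give an algorithm as in Proposition~\ref{prop:fs}.
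\end{proof}

We now come to the main step.

\begin{lemma}\label{lem:reduction}
Let $R$ be a fixed user-independent relation that is not intersection-closed. In polynomial time, an instance $(X,\cF)$ of \EC{} can be turned into an equivalent instance of $\WSP(\{R\})$ with $\Oh(|X|^2)$ tasks and constraints.
\end{lemma}

\begin{proof}
Let $r$ be the arity of $R$. Choose eligible sets $P,Q$ such that $P\cap Q$ is not eligible, with $|P|$ as small as possible. Then
\begin{equation}\label{eq:min}
\text{$P$ is the only eligible set $B$ with $P\cap Q\subseteq B\subseteq P$,}
\end{equation}
because any such $B$ has $B\cap Q=P\cap Q$. As $P\cap Q\neq P$, we can fix a position $j\in P\setminus Q$.

Let the set $U$ of users consist of the members of $\cF$ and $r$ dummy users. Each $x\in X$ is a task, with $A(x)=\{F\in\cF:x\in F\}$. For each ordered pair $(x,y)$ of distinct elements, add one application $c_{xy}$ of $R$. It has $x$ at all positions in $P\cap Q$, has $y$ at position $j$, and has a new task at each other position $i$, with the list
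\[
U\quad\text{if } i\in P,\qquad\qquad U\setminus\bigl(A(x)\cap A(y)\bigr)\quad\text{if } i\notin P.
\]
The size and time bounds are clear.

Suppose that $\pi$ is a valid plan. Let $x\in X$, $F=\pi(x)$ and $y\in F\setminus\{x\}$, and let $B$ be the set of positions of $c_{xy}$ that receive the user $F$. This set is eligible and contains $P\cap Q$. Since $F\in A(x)\cap A(y)$, the lists force $B\subseteq P$. Hence $B=P$ by~\eqref{eq:min}, and $j\in P$ gives $\pi(y)=F$. So among the sets $\pi(x)$, $x\in X$, the only one that contains a given element $y$ is $\pi(y)$, and these sets form an exact cover.

Conversely, given an exact cover, let $\pi(x)$ be its member containing $x$. We extend $\pi$ to the new tasks of each $c_{xy}$ separately, using that the entries of a tuple in $R$ may be renamed injectively.
\begin{itemize}
\item If $\pi(x)=\pi(y)$, take a tuple in $R$ with block $P$. Give $P$ the user $\pi(x)$, and give the other blocks distinct dummy users.
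\item If $\pi(x)\neq\pi(y)$, then neither user lies in $A(x)\cap A(y)$. Take a tuple in $R$ with block $Q$. Give $Q$ the user $\pi(x)$, give the block containing $j$ the user $\pi(y)$, and give the other blocks distinct dummy users.
\end{itemize}
Both assignments agree with $\pi$ on $x$ and $y$, respect the lists, and satisfy $c_{xy}$.
\end{proof}

Composing this reduction with a polynomial kernel would compress \EC, so Lemma~\ref{lem:ec} gives the following.

\begin{corollary}\label{cor:lower}
If $\Gamma$ contains a user-independent relation that is not intersection-closed, then $\WSP(\Gamma)$ has no kernel of size $\poly(k+m)$ unless the polynomial hierarchy collapses.
\end{corollary}

\section{The dichotomy for regular constraints}\label{sec:dich}

We can now state the theorem. Its negative half is a special case of Corollary~\ref{cor:lower}. Section~\ref{sec:upper} proves the positive half, and Section~\ref{sec:closure} returns to the encoding of infinite sets $\Gamma$.

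\begin{theorem}[{Gutin, Kratsch and Wahlstr\"om~\cite[Theorem~1]{GKW}}]\label{th:main}
Let $\Gamma$ be a well-behaved set of regular relations, finite or infinite.
\begin{enumerate}
\item If all relations in $\Gamma$ are intersection-closed, then any instance of $\WSP(\Gamma)$ can be reduced in polynomial time to an equivalent one with $k'\leq k$ tasks, $m'\leq m$ constraints and $n'\leq k'$ users. This gives a polynomial kernel for the parameter $k+m$, and for the parameter $k$ when $\Gamma$ is finite.
\item Otherwise $\WSP(\Gamma)$ has no kernel of size $\poly(k+m)$ unless the polynomial hierarchy collapses. This includes the case that $\Gamma$ is a single relation.
\end{enumerate}
\end{theorem}

\subsection{A user reduction from one matching}\label{sec:upper}

Let $\Gamma$ be as in part~1. Call a set $Y$ of tasks \emph{admissible} if, for every constraint $R(s_1,\dots,s_r)$ of the instance, the set $\{i:s_i\in Y\}$ is eligible for $R$. The empty set is admissible, and by regularity
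\begin{equation}\label{eq:reg}
\text{$\pi$ satisfies all constraints}\iff\text{$\pi^{-1}(u)$ is admissible for every user $u$.}
\end{equation}
We begin with the merging step of~\cite{GKW}.

\begin{lemma}\label{lem:merge}
In polynomial time, and without increasing $k$ or $m$, we can pass to an equivalent instance of $\WSP(\Gamma)$ in which all singletons are admissible.
\end{lemma}

\begin{proof}
Suppose that $T=\{i:s_i=s\}$ is not eligible, for some task $s$ and constraint $R(s_1,\dots,s_r)$. In any valid plan $\pi$, the positions receiving $\pi(s)$ form an eligible superset of $T$. If $T$ has no such superset, output the no-instance with one task, no users and no constraints. Otherwise pick $i\in\cl(T)\setminus T$. Then $s_i\neq s$, and $\pi(s_i)=\pi(s)$ for every valid $\pi$. So we may replace $A(s)$ by $A(s)\cap A(s_i)$, substitute $s$ for the task $s_i$ in all constraints, and delete that task. This can be repeated at most $k-1$ times.
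\end{proof}

Let $G$ be the bipartite graph on tasks and users that joins each task $s$ to the users in $A(s)$.

\begin{lemma}\label{lem:matching}
Suppose that all singletons are admissible, and let $M$ be any maximum matching of $G$. If there is a valid plan, then there is one that uses only users matched by $M$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $G$ has a vertex cover $K$ of size $|M|$, which therefore consists of exactly one end of each edge of $M$. Let $\pi$ be valid. If $\pi(s)\notin K$, then $s\in K$, so $s$ has a partner $M(s)\notin K$. Define
\[
\pi'(s)=\begin{cases}\pi(s)&\text{if }\pi(s)\in K,\\ M(s)&\text{otherwise.}\end{cases}
\]
This plan is authorized and uses only matched users. A user in $K$ has the same tasks as under $\pi$, and any other user has at most one task. By~\eqref{eq:reg}, $\pi'$ is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
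For part~1, apply Lemma~\ref{lem:merge}, compute a maximum matching of $G$, and delete all unmatched users. The result is equivalent by Lemma~\ref{lem:matching}, and it has no more users than tasks. After renumbering, the lists take $\Oh(k^2)$ bits and each constraint takes $\poly(k)$ bits, for a total of $\poly(k+m)$. If $\Gamma$ is finite with maximum arity $r$, then at most $|\Gamma|k^r$ constraints remain once duplicates are removed, and the total is $\poly(k)$. Part~2 follows from Corollary~\ref{cor:lower}.
\end{proof}

\subsection{On computing closures}\label{sec:closure}

Lemma~\ref{lem:merge} computes closures, as does the algorithm of~\cite{GKW}. For finite $\Gamma$ this is a table lookup. For infinite $\Gamma$, closures are obtained in~\cite{GKW} by greedily shrinking an arbitrary eligible superset, and this step needs care. Suppose that the eligible sets are $\emptyset$, $H$, $[r]\setminus H$ and $[r]$, and that the superset routine always returns everything. Then the routines in~(2) reveal $H$ only when a query names $H$ or its complement. So neither algorithm is guaranteed to run in polynomial time under an encoding that hides which arguments are always equal. This is the only obstacle, and it is removed within the definition of well-behavedness.

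\begin{lemma}\label{lem:closure}
Let $\Gamma$ be a well-behaved set of regular, intersection-closed relations. After appending $\Oh(r\log r)$ bits to the code of each $r$-ary relation, closures can be computed in polynomial time.
\end{lemma}

\begin{proof}
Call two positions \emph{twins} if their entries agree in every tuple of $R$, and append the partition into twin classes. Given $T\neq\emptyset$, use~(2) to check that it has an eligible superset. Eligible sets are unions of classes, so we may enlarge $T$ to the union of the classes it meets. Each class is eligible, being the intersection of all eligible sets that contain it.

Let $c$ apply $R$ to one task at all positions of $T$ and to distinct further tasks elsewhere, and let $B$ be a class outside $T$. If $B\subseteq\cl(T)$, then every assignment satisfying $c$ gives $B$ the same user as $T$, so the tasks at $B$ do not form a $c$-eligible set. Otherwise they do, since by regularity $R$ has a tuple whose blocks are $\cl(T)$ and the classes outside it. Thus one test per class determines $\cl(T)$.
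\end{proof}

\section{Conclusion}\label{sec:concl}

Each side of the dichotomy comes down to a classical problem. With closure under intersection, a bipartite matching selects the users to keep. Without it, one constraint per ordered pair of elements expresses \EC. Since all our reductions are deterministic, a recent theorem of Fomin and Golovach~\cite[Theorem~1]{FG} can be used in place of Proposition~\ref{prop:fs}, and the collapse then becomes $\NP=\coNP$.

The question of a dichotomy for all user-independent relations, raised in~\cite{GKW}, is not answered here. Corollary~\ref{cor:lower} shows that intersection-closure remains necessary for a polynomial kernel, unless the polynomial hierarchy collapses. Under the same assumption it is not sufficient: the relation ``three tasks have at most two users'' has all sets eligible, yet admits no polynomial kernel~\cite[Lemma~2]{GKW}.

\end{document}
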